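# A short proof of sharp magnetic confinement on the unit disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of G. Nenciu and I. Nenciu on essential self-adjointness of magnetic Schrödinger and Pauli operators on the disc. Agmon estimates and pointwise asymptotic bounds for the partial-wave potentials are replaced by one integration by parts and the inequality between arithmetic and geometric means. For the Pauli operator the proof gives more: no upper bound on the field is needed, and the sharp logarithmic coefficient is $1/2$ rather than $1/3$.

## 1. The theorem

Let $(r,\theta)$ be polar coordinates on the open unit disc $\mathbb D$, and put
$$
t=1-r,\qquad L=\ln\frac1t,\qquad b_{a,d}=\frac1{t^2}\Big(a-\frac dL\Big).
$$
A magnetic field is a real function $B\in C^1(\mathbb D)$. Its vector potential in the transversal gauge is
$$
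A=w\,(-\sin\theta,\cos\theta),\qquad w(r,\theta)=\frac1r\int_0^r sB(s,\theta)\,ds. \tag{1}
$$
In $L^2(\mathbb D)$, with domain $C_0^\infty(\mathbb D\setminus\{0\})$, consider
$$
H_\sigma=(-i\nabla-A)^2+\frac1{r^2}-\sigma B
=-\frac1r\partial_r r\partial_r+\Big(-\frac ir\partial_\theta-w\Big)^2+\frac1{r^2}-\sigma B. \tag{2}
$$
This is the Schrödinger operator for $\sigma=0$ and the Pauli operator for $\sigma=1$. As in [8], the term $r^{-2}$ only serves to make the puncture harmless. We write "e.s.a." for "essentially self-adjoint", and $C$ for positive constants that may change from line to line.

### Known results

Colin de Verdière and Truc [3] proved, for general domains, that $|B|\ge c\,\mathrm{dist}(x,\partial\Omega)^{-2}$ with $c>1$ confines a spinless particle. They also showed that no $c<\sqrt3/2$ suffices. On the disc, the best result I know is that of Nenciu and Nenciu [8, Theorem 1], which states the following.

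**(a)** $H_0$ is e.s.a. under the hypotheses of Theorem 1(i) below.

**(b)** $H_1$ is e.s.a. if $B$ is radial and $b_{\alpha,1/(2\alpha)}\le B\le\alpha\beta t^{-2}$ near $r=1$, where $\beta\ge1$ and $\alpha\ge\frac12\big(\beta+\sqrt{\beta^2+3}\big)$.

**(c)** For $c<\sqrt3/2$ and $d>1/\sqrt3$, there are radial fields satisfying either $B\ge ct^{-2}$ or $B\ge b_{\sqrt3/2,d}$ for which $H_0$ is not e.s.a. For $c<3/2$ and $d>1/3$, there are radial fields satisfying, near $r=1$, either $B\ge ct^{-2}$ or $B\ge b_{3/2,d}$ for which $H_1$ is not e.s.a.

### What is proved here

Set
$$
(a_0,d_0)=\Big(\frac{\sqrt3}2,\frac1{\sqrt3}\Big),\qquad (a_1,d_1)=\Big(\frac32,\frac12\Big).
$$

**Theorem 1.**

**(i)** *Let $B=B_{\rm rad}+\tilde B$ be a sum of two magnetic fields. Suppose that $B_{\rm rad}$ is radial, that $B_{\rm rad}\ge b_{a_0,d_0}$ near $r=1$, and that*
$$
\sup_\theta\int_0^1\big(|\tilde B|+|\partial_\theta\tilde B|\big)\,dr<\infty. \tag{3}
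$$
*Then $H_0$ is e.s.a.*

**(ii)** *If $B$ is radial and $B\ge b_{a_1,d_1}$ near $r=1$, then $H_1$ is e.s.a.*

**(iii)** *Let $\sigma\in\{0,1\}$, $c<a_\sigma$ and $d>d_\sigma$. There is a smooth positive radial field with $B\ge\max(ct^{-2},b_{a_\sigma,d})$ for all $0<r<1$ such that $H_\sigma$ is not e.s.a.*

Part (i) is (a). Part (ii) strictly contains (b), since the conditions in (b) force $\alpha\ge3/2$ and hence $B\ge b_{3/2,1/3}\ge b_{3/2,1/2}$.

Part (iii) implies (c) as literally stated. If (c) is read as asserting each of its four alternatives separately, then (iii) proves all of them except the last one in the range $1/3<d\le1/2$. **In that range the assertion is false**, by (ii). The correct logarithmic threshold for the Pauli operator is $1/2$.

### What is simpler

The proof in [8], the only one I know, bounds each partial-wave potential from below, up to terms of order $t^{-2}L^{-2}$, on an interval that depends on the angular momentum. It then applies the main theorem of [7], which rests on a refined Agmon estimate, Hardy's inequality and a dyadic summation. The counterexamples rely on [3] and [7]. One could replace [7] by Sturm comparison, in the manner of Kurss [5] and Allan, Gesztesy and Sakhnovich [2]. That substitution still leaves the pointwise bounds on the potentials, which are the reason for the upper bound on $B$ in (b).

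We instead use Lemma 2 below, whose divergence condition involves only the radial solution $\phi$ of $\Delta\phi=B$. The angular momentum changes $\phi$ by a bounded function and so drops out. The hypothesis on $B$ enters through the linear equation $\Delta\phi=B$ alone. One lemma treats both operators and both endpoints.

The partial-wave reduction and the perturbation argument for $\tilde B$ follow [8]. The use of $\phi$ to factorize the Pauli operator is due to Aharonov and Casher [1]. Inequality (5) is a Caccioppoli estimate, of a kind used for limit-point criteria since Levinson [6]. For other lower bounds on increasing solutions of such equations, see Read [9].

### Results used without proof

We use two textbook theorems, and no result from [2], [3], [5], [7] or [8].

* **Weyl's theorem** [10, Appendix to §X.1]. Let $V$ be real and continuous on $(0,1)$. Call $V$ *limit point* at an endpoint if some solution of $y''=Vy$ is not square integrable near it. Adding a real constant to $V$ does not affect this property. The operator $-d^2/dr^2+V$ is e.s.a. on $C_0^\infty(0,1)$ if and only if $V$ is limit point at both endpoints.

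* **The Kato–Rellich theorem** [4, §V.4.1]. If $T$ is e.s.a., $S$ is symmetric on the same domain, and $\|Su\|\le\frac12\|Tu\|+C\|u\|$ there, then $T+S$ is e.s.a.

## 2. A limit-point lemma

For a real continuous function $\Phi$ on an interval $[r_0,1)$, define
$$
J_0(\Phi)=\int_{r_0}^1t^{1/2}e^{\sqrt3\,\Phi}\,dr,\qquad J_1(\Phi)=\int_{r_0}^1t^2e^{2\Phi}\,dr .
$$
Divergence of these integrals is unaffected by changing $r_0$ or by adding a bounded function to $\Phi$.

**Lemma 2.** *Let $\sigma\in\{0,1\}$, let $\Phi\in C^2[r_0,1)$ and $V\in C[r_0,1)$ be real, and put $W=\Phi'$. If*
$$
q:=V-W^2+\sigma W'\ge0\qquad\text{and}\qquad J_\sigma(\Phi)=\infty,
$$
*then $V$ is limit point at $1$.*

**Proof.** With $z=y'+\sigma Wy$, the equation $y''=Vy$ becomes
$$
\begin{aligned}
y'&=z, & z'&=(W^2+q)y &&(\sigma=0),\\
y'&=z-Wy,\quad & z'&=Wz+qy &&(\sigma=1).
\end{aligned}\tag{4}
$$
Take the solution with $y(r_0)=z(r_0)=1$. In both cases $(yz)'\ge z^2$. In particular $yz\ge1$, so $y$ and $z$ remain positive.

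Suppose that $y\in L^2(r_0,1)$. For $r_0<R<1$, integration by parts gives
$$
\int_{r_0}^R(R-r)^2z^2\,dr\le\int_{r_0}^R(R-r)^2(yz)'\,dr\le2\int_{r_0}^R(R-r)\,yz\,dr .
$$
Apply Cauchy–Schwarz and let $R\uparrow1$. This gives, in $L^2(r_0,1)$,
$$
\|tz\|\le2\|y\|<\infty. \tag{5}
$$

If $\sigma=1$, then $(\ln z)'\ge W=\Phi'$. Hence $t^2e^{2\Phi}\le Ct^2z^2$.

If $\sigma=0$, the inequality between arithmetic and geometric means gives
$$
\big(\ln(y^3z)\big)'\ge3\,\frac zy+W^2\,\frac yz\ge2\sqrt3\,W=2\sqrt3\,\Phi' .
$$
Hence $e^{2\sqrt3\,\Phi}\le Cy^3z$, and so
$$
t^{1/2}e^{\sqrt3\,\Phi}\le Cy^{3/2}(tz)^{1/2}\le C\,(y^2+t^2z^2).
$$

In either case (5) implies $J_\sigma(\Phi)<\infty$, a contradiction. ∎

## 3. Proof of Theorem 1

### Step 1. Partial waves

Let $B$ be radial and put $\phi(r)=\int_0^rw(s)\,ds$. By (1),
$$
\Delta\phi=\frac1r(r\phi')'=B.
$$
For $m\in\mathbb Z$, the maps $U_my=(2\pi r)^{-1/2}y(r)e^{im\theta}$ are isometries from $L^2(0,1)$ into $L^2(\mathbb D)$, and $L^2(\mathbb D)$ is the orthogonal sum of their ranges. Both $U_m$ and $U_m^*$ take test functions to test functions. By (2), they intertwine $H_\sigma$ with
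$$
h_m=-\frac{d^2}{dr^2}+V_m,\qquad V_m=\Big(\phi'-\frac mr\Big)^2+\frac3{4r^2}-\sigma B, \tag{6}
$$
defined on $C_0^\infty(0,1)$. Therefore $\ker(H_\sigma^*\pm i)=\bigoplus_mU_m\ker(h_m^*\pm i)$, and $H_\sigma$ is e.s.a. if and only if every $h_m$ is.

**Proposition 3.** *If $B$ is radial and $J_\sigma(\phi)=\infty$, then $H_\sigma$ is e.s.a.*

**Proof.** By Weyl's theorem it suffices to show that each $V_m$ is limit point at $1$ and at $0$.

At $1$, take $\Phi=\phi-(m+\sigma/2)\ln r$ and $W=\Phi'$. Substituting $B=\phi''+\phi'/r$ in (6) gives the identity
$$
V_m=W^2-\sigma W'+\frac{3+\sigma}{4r^2}. \tag{7}
$$
Since $\Phi-\phi$ is bounded on $[1/2,1)$, Lemma 2 applies.

Near $0$ the field is bounded, so $V_m+C\ge3/(4r^2)$. After the reflection $r\mapsto1-r$, the case $\sigma=0$ of Lemma 2 applies with $\Phi=\frac{\sqrt3}2L$. Indeed, $(\Phi')^2=3/(4t^2)$ and $J_0(\Phi)=\int_{r_0}^1dr/t=\infty$. ∎

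### Step 2. Proof of (ii), and of (i) when $\tilde B=0$

Since $dL/dr=1/t$, every $C^2$ function $F$ satisfies
$$
\Delta\big(F(L)\big)=t^{-2}\big(F''(L)+F'(L)/r\big).
$$
Put $\psi=aL-d\ln L$. As $1/r=1+O(t)$, we obtain, for $r\to1$,
$$
\Delta\psi=b_{a,d}+\frac{d+o(1)}{t^2L^2},\qquad \Delta\frac1L=\frac{-1+o(1)}{t^2L^2}. \tag{8}
$$

Take $(a,d)=(a_\sigma,d_\sigma)$, and let $B$ be radial with $B\ge b_{a,d}$ near $r=1$. Because $d<1$, (8) gives $\Delta(\phi-\psi-1/L)\ge0$ near $r=1$. Thus $r(\phi-\psi-1/L)'$ is nondecreasing there, and in particular bounded below. Integrating, we find that near $r=1$
$$
\phi\ge a_\sigma L-d_\sigma\ln L-C .
$$
For both values of $\sigma$, the integrand of $J_\sigma(\phi)$ is therefore at least $1/(CtL)$, which is not integrable at $r=1$. By Proposition 3, $H_\sigma$ is e.s.a.

### Step 3. The nonradial part in (i)

Let $w_{\rm rad}$ and $\tilde w$ correspond to $B_{\rm rad}$ and $\tilde B$ by (1). Let $T$ be the operator $H_0$ for the field $B_{\rm rad}$; it is e.s.a. by Step 2. With $P=-\frac ir\partial_\theta-w_{\rm rad}$, formula (2) gives
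$$
H_0-T=-2\tilde wP+\frac ir(\partial_\theta\tilde w)+\tilde w^2 .
$$
The functions $\tilde w$ and $r^{-1}\partial_\theta\tilde w$ are bounded. For $r\ge1/2$ this follows from (3), and for $r\le1/2$ from $\tilde B\in C^1(\mathbb D)$. For test functions $u$ and any $\varepsilon>0$,
$$
\|Pu\|^2\le\langle u,Tu\rangle\le\big(\varepsilon\|Tu\|+\varepsilon^{-1}\|u\|\big)^2 .
$$
Taking $\varepsilon$ small, we may apply the Kato–Rellich theorem to the symmetric operator $S=H_0-T$. This proves (i).

### Step 4. Proof of (iii)

Let $a=a_\sigma$, $c<a$, $d>d_\sigma$, and again $\psi=aL-d\ln L$. By (8), near $r=1$ the function $\Delta\psi$ is positive and at least $\max(ct^{-2},b_{a,d})$. Choose a smooth positive radial field $B$ equal to $\Delta\psi$ near $r=1$. By adding a large compactly supported radial bump, we can arrange that $B\ge\max(ct^{-2},b_{a,d})$ for all $0<r<1$.

Near $r=1$ the function $r(\phi-\psi)'$ is constant, so $\phi'=t^{-1}(a-d/L)+O(1)$. For both values of $\sigma$ we have $a^2-\sigma a=3/4$ and $2a-\sigma=1/d_\sigma$. Hence (6) with $m=0$ gives
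$$
V_0=\frac1{t^2}\Big(\frac34-\frac{d/d_\sigma}{L}+O(L^{-2})\Big).
$$
Choose $\gamma$ with $1<2\gamma<d/d_\sigma$. The function $g=t^{-1/2}L^{-\gamma}$ is square integrable near $1$, tends to infinity there, and satisfies
$$
\frac{g''}g=\frac1{t^2}\Big(\frac34-\frac{2\gamma}L+\frac{\gamma(\gamma+1)}{L^2}\Big).
$$
So $0\le V_0\le g''/g$ and $g\ge1$ on some interval $[r_0,1)$.

Let $y''=V_0y$ with $y(r_0)>0$ and $y'(r_0)>0$. Since $V_0\ge0$, the solution $y$ stays positive on $[r_0,1)$. Consequently
$$
\big(g^2(y/g)'\big)'=gy''-g''y\le0 .
$$
It follows that $(y/g)'\le Cg^{-2}\le C$, and hence $0<y\le Cg$.

Such solutions span the solution space, so every solution is square integrable near $1$. By Weyl's theorem $h_0$ is not e.s.a., and by Step 1 neither is $H_\sigma$. This completes the proof of Theorem 1. ∎

## 4. Two by-products

Neither of the following is needed for Theorem 1.

**Iterated logarithms.** It is remarked in [8] that further logarithmic terms can be added with extra work. Here Step 2 gives them directly. Let $L_1=L$ and $L_{j+1}=\ln L_j$. Parts (i) and (ii) remain true with $b_{a_\sigma,d_\sigma}$ replaced by
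$$
\frac1{t^2}\Big(a_\sigma-d_\sigma\sum_{j=1}^N\frac1{L_1\cdots L_j}\Big).
$$
Indeed, (8) holds for this function and $\psi=a_\sigma L-d_\sigma(L_2+\dots+L_{N+1})$. The integrand of $J_\sigma(\phi)$ is then at least $1/(CtL_1\cdots L_N)$, which is not integrable.

**An exact criterion for the Pauli operator.** *For radial $B\ge0$, the operator $H_1$ is e.s.a. if and only if*
$$
\int_0^1(1-r)^2e^{2\phi(r)}\,dr=\infty .
$$
Sufficiency is Proposition 3. Conversely, suppose that the integral is finite. Take $m=-1$ in (7), so that $W=\phi'+1/(2r)\ge0$ and $0\le q\le4$ on $[1/2,1)$. A solution of (4) with $y,z>0$ at $r=1/2$ stays positive and satisfies $(y+z)'\le(W+4)(y+z)$. Thus $z\le Ce^\phi$, and $tz\in L^2(1/2,1)$. Since $y'\le z$, the classical Hardy inequality $\big\|\int_{1/2}^rz\big\|\le2\|tz\|$ gives $y\in L^2(1/2,1)$. These solutions span the solution space, so $h_{-1}$, and hence $H_1$, is not e.s.a.
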